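# Laver's period inequality without large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming a rank-into-rank embedding, Laver proved that in every Laver table the period of the second row is at least that of the first. Whether the large cardinal can be removed has been open since the 1990s. We prove the inequality, and a two-variable strengthening, in primitive recursive arithmetic. The main tool is an exact formula for what happens when one row of a table is copied along another. We also show that the rank-into-rank axiom refutes Jech's Threshold Hypothesis and gives a negative answer to a question of Biane.

## 1. Introduction

The Laver table $A_n$ is the set $\{1,\dots,2^n\}$ with the unique operation $\star=\star_n$ satisfying

$$a\star 1\equiv a+1 \pmod{2^n},\qquad a\star(b\star c)=(a\star b)\star(a\star c).$$

The row $a\star1,\ a\star2,\dots$ is periodic, and its period $\pi_n(a)$ is a power of 2.

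### Previous results

The axiom I3 asserts the existence of a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$. By work of Laver [L], it implies the following two statements; see also [D1, §3].

* **(U)** For every fixed $a$, $\pi_n(a)\to\infty$. This uses a theorem of Steel.
* **(P)** $\pi_n(2)\ge\pi_n(1)$ for all $n\ge1$.

The problem of removing I3 from these statements is discussed in [D1, §3] and [D2, §1.1]. The latter records that no direct combinatorial proof of either had been found. (It prints (P) with the sides interchanged. The correct direction is visible from $\pi_7(1)=8$ and $\pi_7(2)=16$.) Individual instances of (P) can be computed, but I know of no earlier proof of (P) in ZFC.

Statement (U) is not provable in primitive recursive arithmetic (PRA), by Dougherty and Jech [DJ], or in Peano arithmetic, by Qi [Q]. It remains open in ZFC [AI, §5], and this paper does not settle it. We settle the problem for (P).

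### New results

**Theorem A (PRA).** *For all $n$ and all $a,b\in A_n$,*

$$\max\{\pi_n(a\star b),\ \pi_n(b\star a)\}\ \ge\ \min\{\pi_n(a),\ \pi_n(b)\}.$$

*In particular $\pi_n(a\star a)\ge\pi_n(a)$, and $\pi_n(2)\ge\pi_n(1)$ for all $n\geq 1$.*

*Moreover, suppose $\pi_n(1)=2^m$ and $\pi_{n+1}(1)=2^{m+1}$. Then $\pi_n(2)=2^m$ if $\pi_{m+1}(1)=2\pi_m(1)$, and $\pi_n(2)>2^m$ otherwise.*

The proof uses the standard backward notation

$$p*q=2^n-\bigl((2^n-p)\star_n(2^n-q)\bigr)\qquad(0\le p,q<2^n).$$

This does not depend on $n$, so it defines one operation on $\mathbb N$. Write $\pi(p)$ for the period of the row of $p\ge1$. In §3 we define an explicit integer $\tau(p)$, the *faithful length* of that row.

**Theorem B (PRA).** *The period $\pi(p)$ is the least power of 2 that is at least $\tau(p)$. If $0<b<\tau(p)$, then*

$$\tau(p*b)=p*\tau(b).$$

The last result is conditional. The two statements it concerns are recalled in §6.

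**Theorem C.** *Assume (U), as holds under I3. Then Jech's Threshold Hypothesis [J] is false. Also, some threshold is not of the form $2^i-2^j$, which answers a question of Biane [B, §5.2].*

### The method

The set-theoretic proof of (P) rests on the inequality $j(j)(\alpha)\le j(\alpha)$. One proves that inequality by taking the least ordinal that $j$ sends above $\alpha$ and applying elementarity. This ordinal need not be a critical point, so it has no evident counterpart in the finite tables. Jech [J] described such ordinals in terms of the tables, assuming both I3 and the Threshold Hypothesis.

We borrow the language of copying from Qi [Q]. He regards embeddings as rows of a finite staircase pattern, and application as copying rows along another row. Copying is allowed only when the rows fit, and actual embeddings guarantee that the copy is correct.

The backward table itself resembles such a staircase: row $p$ is an increasing sequence ending at $p-1$. The number $\tau(p)$ says how far row $p$ copies correctly. Theorem B, proved by finite induction, then takes the place of elementarity. No theorem of [Q] is used in the proofs.

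## 2. The backward table and its carries

We use the following standard facts, all proved by finite inductions. See [B, §§3.3, 3.4 and 5.2].

* **(F1)** $p*(q*u)=(p*q)*(p*u)$, $\ 0*u=u$, and $p*0=0$.
* **(F2)** Congruence modulo $2^n$ is compatible with $*$.
* **(F3)** For $p\ge1$, the period $\pi(p)$ is a power of 2, and
 $$0=p*0<p*1<\dots<p*(\pi(p)-1)=p-1.$$
* **(F4)** For $p,q\ge1$ put $p\circ q=p*(q-1)+1$. Then $(p\circ q)*u=p*(q*u)$. Also $p*(q\circ r)=(p*q)\circ(p*r)$ whenever $p*q$ and $p*r$ are nonzero.
* **(F5)** If $1\le p\le2^n$, then $\pi(2^n+p)$ is $\pi(p)$ or $2\pi(p)$.

Here $*$ and $\circ$ bind more tightly than addition. These facts imply $\pi(p)\le p$ and $2^n*u=u\bmod 2^n$.

For $p\ge1$ we define $p*u$ for all $u\in\mathbb Z$ by periodicity. Then $p*(-1)=p-1$, and (F1) gives

$$p*(u-1)=(p*u)*(p-1).\tag{1}$$

Write $[q]_n$ for the integer in $\{1,\dots,2^n\}$ congruent to $q$ modulo $2^n$. For $a\in A_n$ we have $\pi_n(a)=\pi([-a]_n)$.

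Let $1\le p\le2^n$. By (F2) and (F3) there is a *carry* $\chi(p,u)\in\{0,1\}$ with

$$(2^n+p)*u=2^n\chi(p,u)+p*u.\tag{2}$$

We also put $\chi(0,u)=0$. That the carry is independent of $n$ is known [B, §5.1]. We include the proof because we need the recursion.

**Lemma 1.** *The carry does not depend on $n$. For $p\ge1$ we have $\chi(p,-1)=1$ and*

$$\chi(p,u-1)=\begin{cases}\chi(p,u)\,\chi(p*u,\ p-1)&\text{if }p*u\ne0,\\ 1-\chi(p,u)&\text{if }p*u=0.\end{cases}\tag{3}$$

*Proof.* Fix $n$ and put $P=2^n+p$. Then $P*(-1)=P-1\ge2^n$, so $\chi(p,-1)=1$. By (1), $P*(u-1)=(P*u)*(P-1)$. There are three cases.

* If $p*u=0$, then $P*u$ is $0$ or $2^n$. The product is then $P-1$ or $p-1$, respectively.
* If $p*u\ne0$ and $\chi(p,u)=0$, the product is less than $p*u<2^n$.
* If $p*u\ne0$ and $\chi(p,u)=1$, then $P*u=2^n+p*u<2^{n+1}$ has period at most $2^n$. The product is therefore $(2^n+p*u)*(p-1)$.

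This proves (3). The recursion does not mention $n$. By induction on $p$ it determines $\chi(p,u)$ for $u=-1,-2,\dots$, and hence for all $u$ by periodicity. ∎

Taking $n=l$ in (2) gives two observations.

* **(C1)** If $0\le z<2^l$, then $\chi(z,u)$ depends only on $u$ modulo $2^l$.
* **(C2)** $\chi(2^l,u)=1$ if and only if $u\bmod 2^{l+1}\ge2^l$.

**Lemma 2.** *If $q>2^l$ and $q*u<2^l$, then $\chi([q]_l,u)=0$.*

*Proof.* Put $y=[q]_l$. Let $2^s$ be the largest power of 2 dividing the positive integer $q-y$. Then $s\ge l$ and $q\equiv2^s+y\pmod{2^{s+1}}$. Hence

$$q*u\equiv2^s\chi(y,u)+y*u\pmod{2^{s+1}}.$$

Both sides lie in $[0,2^{s+1})$, so they are equal. Since $q*u<2^s$, the carry is 0. ∎

**Lemma 3.** *For $p\geq 1$, $1\le y\le\pi(p)$ and every $u$,*

$$\chi(p*y,\ p*u)=\chi(p*y,\ p-1)\,\chi(p\circ y,\ u).$$

*Proof.* If $y=\pi(p)$, both sides vanish. Otherwise put $Y=p*y\geq 1$ and $\varepsilon=\chi(Y,p-1)$, and take $2^n\ge p$. By (2) and (1),

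$$(2^n+Y)\circ p=2^n\varepsilon+Y*(p-1)+1=2^n\varepsilon+p\circ y.$$

So $(2^n+Y)*(p*u)=(2^n\varepsilon+p\circ y)*u$ by (F4). The left side is at least $2^n$ exactly when $\chi(Y,p*u)=1$. The right side is at least $2^n$ exactly when $\varepsilon\,\chi(p\circ y,u)=1$. ∎

## 3. The faithful length of a row

**Definition.** For $p\ge1$, let $\tau(p)$ be the least $y\ge1$ such that $\chi(p*y,\ p-1)=0$.

Since $p*\pi(p)=0$, we have $\tau(p)\le\pi(p)$. By (C1), $\tau(2^l)=2^l$.

For example, row 7 is $0,2,4,6$ and row 14 is $0,1,4,13$. We have $\chi(2,6)=\chi(4,6)=1$, while $\chi(6,6)=0$ because $14*6=4$. Thus $\tau(7)=3$.

The next lemma explains the name. Row $p$ preserves all carries below $\tau(p)$. Above $\tau(p)$, a carry can occur only at an entry that is at least $\tau(p)$.

**Lemma 4 (dichotomy).** *Let $1\le y\le\pi(p)$ and $u\in\mathbb Z$.*

*(a) If $y\le\tau(p)$, then $\chi(p\circ y,u)=\chi(y,u)$.*

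*(b) If $y>\tau(p)$ and $\chi(p\circ y,u)=1$, then $y*u\ge\tau(p)$.*

*(c) If $y<\tau(p)$, then $\chi(p*y,\ p*u)=\chi(y,u)$.*

*(d) If $y=\tau(p)$, then $\chi(p*y,\ p*u)=0$.*

*Proof.* Parts (c) and (d) follow from (a), Lemma 3 and the definition of $\tau$. We prove (a) and (b) by induction on $y$. For fixed $y$ we use downward induction on $u$ starting from $-1$, which suffices by periodicity.

At $u=-1$, both carries in (a) equal 1. In (b) we have $y*(-1)=y-1\ge\tau(p)$.

For the step from $u$ to $u-1$, put $c=p\circ y$ and $z=y*u$. Then $z<y\le\pi(p)$, so $c*u=p*z$ vanishes exactly when $z=0$. Also $c-1=p*(y-1)$. By (3) and Lemma 3,

$$\chi(c,u-1)=\begin{cases}\chi(c,u)\,\chi(p*z,\ p-1)\,\chi(p\circ z,\ y-1)&\text{if }z\ne0,\\ 1-\chi(c,u)&\text{if }z=0.\end{cases}\tag{4}$$

(a) If $z\neq0$, then $0<z<\tau(p)$. So the middle factor in (4) is 1, and the last factor is $\chi(z,y-1)$ by induction on $y$. Thus (4) is the same as the recursion (3) for $\chi(y,\cdot)$.

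(b) Suppose $\chi(c,u-1)=1$. If $z=0$, then $y*(u-1)=y-1\ge\tau(p)$. Otherwise all three factors in (4) equal 1. The first gives $z\ge\tau(p)$, by induction on $u$. The second gives $z\ne\tau(p)$. So (b) for $z$ applies to the third and gives $z*(y-1)\ge\tau(p)$. Finally, $z*(y-1)=y*(u-1)$ by (1). ∎

**Lemma 5 (restriction).** *Let $p\ge1$ and $l\ge0$. Then $\tau([p]_l)$ is the least $e\ge1$ such that $e=\tau(p)$ or $p*e\ge2^l$.*

*Proof.* Put $p'=[p]_l$ and let $e$ be as stated. Whenever $p*u<2^l$, we have $p'*u=p*u$, and (C1) gives

$$\chi(p'*u,\ p'-1)=\chi(p*u,\ p-1).\tag{5}$$

This equals 1 for $0<u<e$. It remains to show that $\chi(p'*e,\ p'-1)=0$.

If $p*e<2^l$, then $e=\tau(p)$ and (5) applies. If $p'*e=0$, there is nothing to prove. In the remaining case, $p*e>2^l$ and $p'*e=[p*e]_l<2^l$. Since $(p*e)*(p-1)=p*(e-1)<2^l$, Lemma 2 gives $\chi(p'*e,\ p-1)=0$. Now apply (C1). ∎

**Lemma 6.** *Suppose $1\le p\le2^n$ and $\pi(2^n+p)=2\pi(p)$. Then $\chi(p,u)=1$ if and only if $u\bmod 2\pi(p)\ge\pi(p)$. Moreover $\tau(p)=\pi(p)$.*

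*Proof.* The number $(2^n+p)*\pi(p)$ is nonzero, so by (2) it equals $2^n$. The first claim follows from (F3). For $0<y<\pi(p)$, recursion (3) at $u=\pi(p)+y$ now gives $\chi(p*y,\ p-1)=1$. ∎

The first assertion of the next lemma is due to Drápal; see [B, §5.2].

**Lemma 7.** *Suppose $2^k<\pi(p)$. Then $p*2^k=2^n$ for some $n$. Moreover*

$$\tau([p]_n)=\pi([p]_n)=2^k\qquad\text{and}\qquad 2^k<\tau(p).$$

*Proof.* Put $q=p*2^k\ne0$, and let $2^n$ be the largest power of 2 dividing $q$. Put $P=[p]_{n+1}$ and $p'=[p]_n$. By (F2), $P*2^k=2^n$ and $p'*2^k=0$. In particular $P>2^n$, so $P=2^n+p'$. By (F5),

$$\pi(p')\le2^k<\pi(P)\le2\pi(p').$$

Thus $\pi(p')=2^k$ and $\pi(P)=2^{k+1}$, and Lemma 6 gives $\tau(p')=2^k$. By Lemma 5, $2^k\le\tau(p)$ and $p*(2^k-1)<2^n$.

We have $[q]_{n+1}=2^n$ and $q*(p-1)=p*(2^k-1)<2^n$. Also $\chi(2^n,\ p-1)=1$ by (C2), since $P-1\ge2^n$. So Lemma 2, with $l=n+1$, rules out $q>2^{n+1}$. Hence $q=2^n$. Finally $\chi(q,\ p-1)=1$, so $\tau(p)\ne2^k$. ∎

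It follows that $\pi(p)$ is the least power of 2 that is at least $\tau(p)$. This is the first assertion of Theorem B.

## 4. The copying theorem

We now prove the second assertion of Theorem B. Let $0<b<\tau(p)$. Put

$$R=p*b,\qquad t=\tau(b),\qquad x_w=p*w\quad(0\le w\le t).$$

Since $t\le b<\tau(p)\le\pi(p)$, we have $R\ge1$ and $0=x_0<x_1<\dots<x_t$. We must show that $\tau(R)=x_t$.

By (1), for $1\le w\le t$,

$$x_w*(p-1)=x_{w-1}.\tag{6}$$

By (F1), $R*x_w=p*(b*w)$ and $R*(p-1)=p*(b-1)$. Since $b*w<\tau(p)$, Lemma 4(c) gives

$$\chi\bigl(R*x_w,\ R*(p-1)\bigr)=\chi(b*w,\ b-1)=\begin{cases}1&\text{if }1\le w<t,\\0&\text{if }w=t.\end{cases}\tag{7}$$

(If $b*w=0$, the first equality holds because both sides are 0.)

**Claim.** *If $1\le w\le t$ and $x_{w-1}<\tau(R)$, then $x_w\le\tau(R)$.*

*Proof of the claim.* Write $\pi(R)=2^l$ and put $y=[x_w]_l$. By (6), $y*(p-1)\equiv x_{w-1}\pmod{2^l}$. Both numbers lie in $[0,2^l)$, so

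$$y*(p-1)=x_{w-1}<\tau(R).\tag{8}$$

Put $c=b\circ w$. By (F4) and the periodicity of row $R$,

$$p*c=R\circ x_w=R\circ y.$$

Since $1\le c\le b<\tau(p)$, the definition of $\tau(p)$ gives

$$\chi(R\circ y,\ p-1)=\chi(p*c,\ p-1)=1.$$

Apply Lemma 4 to the row $R$, with $u=p-1$. If $y>\tau(R)$, part (b) contradicts (8). So $y\le\tau(R)$, and part (a) gives $\chi(y,\ p-1)=1$.

If $x_w>2^l$, then Lemma 2 and (6) would give $\chi(y,\ p-1)=0$. Therefore $x_w\le2^l$, and $x_w=y\le\tau(R)$. This proves the claim.

For $1\le w<t$, equation (7) and Lemma 4(d) show that $x_w\ne\tau(R)$. Starting from $x_0=0<\tau(R)$, the claim therefore gives $x_w<\tau(R)$ for every $w<t$, and then $x_t\le\tau(R)$.

Suppose $x_t<\tau(R)$. Lemma 4(c) for $R$, together with $t<\tau(p)$, gives

$$\chi\bigl(R*x_t,\ R*(p-1)\bigr)=\chi(p*t,\ p-1)=1.$$

This contradicts (7). Hence $\tau(R)=x_t$, and Theorem B is proved. ∎

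**Example.** Row 3 of $A_6$ is $4,8,12,\dots,64$. So $\pi(61)=16$, and row 29 is $0,4,\dots,28$. Lemma 6 gives $\tau(29)=8$. Copying row 7 along row 29 gives $\tau(28)=29*3=12$. Hence $\pi(28)=16$, although $\pi(7)=4$.

## 5. The period inequalities

For $q\ge0$ put $\tau_n(q)=\tau([q]_n)$. Let $q\langle m\rangle$ be the 2-adic valuation of $q*2^m$, with value $\infty$ if $q*2^m=0$. By (F2), (F3) and Lemma 7,

$$q\langle m\rangle<n\iff2^m<\pi([q]_n)\iff2^m<\tau_n(q).\tag{9}$$

In the set-theoretic picture, $m\mapsto q\langle m\rangle$ corresponds to the action of an embedding on critical points. The integer $\tau_k(q)$ plays the role of the least ordinal sent to or above the $k$th critical point. The next proposition is the finite form of elementarity.

**Proposition 8.** *Let $p\ge1$ and $q\ge0$, and suppose $p\langle k\rangle=n<\infty$. Then*

$$\tau_n(p*q)=p*\tau_k(q).$$

*Consequently, for every $m$,*

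$$(p*q)\langle m\rangle<p\langle k\rangle\iff2^m<p*\tau_k(q).\tag{10}$$

*Proof.* Put $p'=[p]_n$ and $b=[q]_k$. By Lemma 7, $p*2^k=2^n$ and $\tau(p')=\pi(p')=2^k$. Hence $p'*u=p*u$ for $0\le u<2^k$, and $p*q\equiv p'*b\pmod{2^n}$.

If $b=2^k$, both sides of the asserted equality are $2^n$. Otherwise $0<b<\tau(p')$ and $[p*q]_n=p'*b$. Theorem B then gives

$$\tau_n(p*q)=p'*\tau(b)=p*\tau_k(q).$$

Equivalence (10) follows from (9). ∎

**Proposition 9.** *Let $p,q\ge0$, and suppose $p\langle m\rangle$ and $q\langle m\rangle$ are finite.*

*(a) Either $(p*q)\langle m\rangle\le p\langle m\rangle$ or $(q*p)\langle m\rangle\le q\langle m\rangle$.*

*(b) Let $p\ge1$. If $m=p\langle k\rangle$ for some $k$, then $(p*p)\langle m\rangle=p\langle m\rangle$. Otherwise $(p*p)\langle m\rangle<p\langle m\rangle$.*

*Proof.* (a) If $q=0$, then $(p*q)\langle m\rangle=m\le p\langle m\rangle$ by (F2). The case $p=0$ is symmetric.

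Let $p,q\ge1$, and put $s=\tau_m(p)$ and $t=\tau_m(q)$. By Lemma 7,

$$s,t\le2^m<\min\{\tau(p),\tau(q)\}.$$

So Lemma 5 gives $p*s\ge2^m$ and $q*t\ge2^m$.

By (10) with $k=m$, we are done if $p*t>2^m$ or $q*s>2^m$. Otherwise

$$p*t\le2^m\le p*s\qquad\text{and}\qquad q*s\le2^m\le q*t.$$

Both rows are strictly increasing on $[0,2^m]$. So $s=t$ and $p*t=q*t=2^m$. Then

$$(p*q)*2^m=(p*q)*(p*t)=p*(q*t)=p*2^m,$$

and $(p*q)\langle m\rangle=p\langle m\rangle$.

(b) If $m=p\langle k\rangle$, then $p*2^k=2^m$, so $(p*p)*2^m=p*(p*2^k)=p*2^m$.

Suppose instead that $m$ is not of this form. As above, $s=\tau_m(p)$ satisfies $p*s\ge2^m$. If equality held, then $[p]_m*s=0$. Since $1\le s\le\pi([p]_m)$, this would force $s=\pi([p]_m)=2^k$ for some $k$, and so $m=p\langle k\rangle$. Thus $p*s>2^m$, and (10) applies. ∎

**Proof of Theorem A.** By (9), if $a\in A_n$ and $p\equiv-a\pmod{2^n}$, then

$$\pi_n(a)>2^m\iff p\langle m\rangle<n.\tag{11}$$

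Given $a,b\in A_n$, put $p=2^n-a$ and $q=2^n-b$. Then $p*q=2^n-(a\star b)$ and $q*p=2^n-(b\star a)$.

Suppose $\pi_n(a)$ and $\pi_n(b)$ both exceed $2^m$. By (11) and Proposition 9(a), one of $\pi_n(a\star b)$ and $\pi_n(b\star a)$ exceeds $2^m$. Since periods are powers of 2, this proves the inequality. Taking $a=b=1$ gives (P).

For the last assertion, take $N>n+1$ and $p=2^N-1$, so that $p*p=2^N-2$. By (11), the hypothesis says that $p\langle m\rangle=n$. Also by (11), $\pi_{m+1}(1)=2\pi_m(1)$ holds exactly when $m=p\langle k\rangle$ for some $k$.

In that case Proposition 9(b) gives $\pi_n(2)\le2^m<\pi_{n+1}(2)$, so $\pi_n(2)=2^m$. Otherwise it gives $\pi_n(2)>2^m$. ∎

All functions in §§2–5 are primitive recursive, with a fixed code for $\infty$. By periodicity, every quantifier in an induction hypothesis can be bounded. The proofs of Theorems A and B therefore formalize in PRA.

## 6. Two questions about thresholds

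In this section we assume (U) and prove Theorem C. We use one more published fact [B, §6.3]:

$$\pi(2^l+2^m+2^n)=2^{l+2}\qquad\text{if }l<m<n\text{ and }l\text{ is even}.\tag{12}$$

By (2) and (C2), $\pi(2^l+2^m)=2^{l+1}$ for $l<m$. So Lemma 6 applies to $2^l+2^m$ when $l$ is even.

### Jech's Threshold Hypothesis

For $a<2^{n-1}$, Jech's threshold of $a$ in $A_n$ is the least $i$ with $a\star_n i\ge2^{n-1}$. For $a<2^{n-1}-1$, his hypothesis [J] asserts:

> If $\pi_n(a)=2^k$ and the threshold of $a$ in $A_n$ is $c+1$, then $\pi_{k+1}(c)=2\pi_k(c)$.

We show that it fails for $a=10$.

We have $\pi_4(10)=4$. By (U) there is a largest $s\ge4$ with $\pi_s(10)=4$. Put

$$r=2^s-10,\qquad p=2^s+r,\qquad P=2^{s+1}+p=2^{s+2}-10.$$

Then $\pi(r)=4$ and $\pi(p)=8$. The number $r*2$ is a power of 2 congruent to $6*2=4$ modulo 16, so it equals 4. By Lemma 6, $p*6=2^s+4$.

Since $p-1\equiv5\pmod{16}$, equation (12) and Lemma 6 give $\chi(2^s+4,\ p-1)=0$. Hence $\tau(p)\le6$, and $\chi(p,5)=0$ by (3). As $\tau(p)<\pi(p)$, Lemma 6 and (F5) show that $\pi(P)=8$. Thus

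$$P*5<2^{s+1}<P*7,\qquad P*6\ne2^{s+1}.$$

Now $10\star_{s+2}i=2^{s+2}-P*(8-i)$. So row 10 of $A_{s+2}$ has period $2^3$ and threshold $c+1$ with $c\in\{1,2\}$. For both values of $c$ we have $\pi_4(c)=\pi_3(c)=4$. This contradicts the hypothesis.

### Biane's question

For $2^n<q\le2^{n+1}$, Biane's threshold $\theta(q)$ is the number of $u\in[0,\pi(q))$ with $q*u\ge2^n$. He checked up to $2^{31}$ that $\theta(q)$ always has the form $2^i-2^j$, and left the general case open [B, §5.2]. We show that the value $19=10011_2$ occurs.

By (12) and Lemma 6, $\tau(48)=32$. By (2) and (C2), $48*29=45$ and $48*8=8$. Since $\tau(29)=8$, Theorem B gives $\tau(45)=\pi(45)=8$.

By (U), choose $N$ with $\pi_N(8)>64$, and put $P=2^N-8$. Then $\tau(P)>64$ and $P\equiv24\pmod{32}$. We have $24*8=16$ and $24*7=7$. So Lemma 7 gives $P*8=16$, and then $P*7=7$.

Put $Y=P*45$. By Theorem B, $\tau(Y)=P*8=16$. Also

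$$Y*7=(P*45)*(P*7)=P*(45*7)=P*44.$$

By Lemma 7, $Y*8$ is a power of 2, and it lies strictly between $P*44$ and $Y$. Hence there is $n$ with

$$P*44<2^n\le P*45<2^{n+1}.$$

Let $q=[P]_{n+1}$. Then $q*u=P*u$ for $0\le u\le45$, so $q>2^n$ and $\pi(q)>45$. The number $P*64$ is a power of 2 larger than $P*45$, so $q*64=0$. Thus $\pi(q)=64$, and $\theta(q)=64-45=19$. This completes the proof of Theorem C. ∎

## References

[AI] J. P. Aguilera and M. Iannella, *Non-dyadic Laver algebras*, arXiv:2610.06106.

[B] P. Biane, *Laver tables and combinatorics*, Sém. Lothar. Combin. 80 (2019), Article B80c; arXiv:1810.00548.

[D1] P. Dehornoy, *Elementary embeddings and algebra*, in Handbook of Set Theory, Springer, 2010.

[D2] P. Dehornoy, *Laver's results and low-dimensional topology*, Arch. Math. Logic 55 (2016); arXiv:1401.3302.

[DJ] R. Dougherty and T. Jech, *Finite left-distributive algebras and embedding algebras*, Adv. Math. 130 (1997); arXiv:math/9209202.

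[J] T. Jech, *Large ordinals*, Adv. Math. 125 (1997); arXiv:math/9411207.

[L] R. Laver, *On the algebra of elementary embeddings of a rank into itself*, Adv. Math. 110 (1995); arXiv:math/9204204.

[Q] R. Qi, *Notes on Laver tables*, arXiv preprint, January 2025; version of July 2026.
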